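\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Weak competition with a free boundary]
{A short proof of the spreading speed theorem for the weak competition system with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the invasion of a native competitor by a species whose range has a Stefan type free boundary. Under weak competition, Wang, Nie and Du proved that a successful invasion has an asymptotic speed, selected by a semi-wave. We give a short proof of their theorem, including the existence and uniqueness of the semi-waves. It uses only the maximum principle and compactness, and it also locates the front up to a bounded error.
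\end{abstract}
\maketitle

\section{Introduction}

In nondimensional form, the Lotka--Volterra competition system with diffusion reads
\[
u_t=u_{xx}+f_1(u,v),\qquad v_t=dv_{xx}+f_2(u,v),
\]
where $d,r,h,k$ are positive constants and
\[
f_1(u,v):=u(1-u-kv),\qquad f_2(u,v):=rv(1-v-hu).
\]
Throughout the paper the competition is {\bf weak}, that is, $h,k\in(0,1)$. There is then a coexistence state
\[
(u^*,v^*)=\Big(\frac{1-k}{1-hk},\frac{1-h}{1-hk}\Big)\in(0,1)^2 .
\]

Extending their one species model \cite{DL10}, Du and Lin \cite{DL14} described the invasion of a resident $v$ by a newcomer $u$ through the problem
\begin{equation}\label{FB}
\left\{
\begin{aligned}
&u_t=u_{xx}+f_1(u,v),&&0<x<g(t),\ t>0,\\
&v_t=dv_{xx}+f_2(u,v),&&x>0,\ t>0,\\
&u_x(0,t)=v_x(0,t)=0,\quad u(x,t)=0,&&x\ge g(t),\ t>0,\\
&g'(t)=-\gamma u_x(g(t),t),&&t>0,\\
&g(0)=g_0,\quad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0.
\end{aligned}\right.
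\end{equation}
Here $\gamma,g_0>0$ and
\begin{equation}\label{data}
\left\{
\begin{aligned}
&u_0\in C^2([0,g_0]),\quad u_0'(0)=u_0(g_0)=0,\quad u_0>0\text{ in }[0,g_0),\\
&v_0\in C^2([0,\infty))\cap L^\infty(0,\infty),\quad v_0'(0)=0,\quad \inf v_0>0.
\end{aligned}\right.
\end{equation}
We say that $u$ {\bf spreads} if $g(t)\to\infty$ and $(u,v)(\cdot,t)\to(u^*,v^*)$ locally uniformly in $[0,\infty)$ as $t\to\infty$.

The speed of a superior invader ($k<1<h$) was found by Du, Wang and Zhou \cite{DWZ}. The weak competition case was settled by Wang, Nie and Du \cite{WND}. They showed that $u$ either spreads or vanishes and gave criteria for each alternative; those results are neither used nor reproved here. Our subject is their main theorem, \cite[Theorem 1.3]{WND}.

\begin{theo}\label{speed}
Let $(u,v,g)$ solve \eqref{FB} with data satisfying \eqref{data}. If $u$ spreads, then
\[
\lim_{t\to\infty}\frac{g(t)}{t}=c_\gamma,
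\]
where $c_\gamma>0$ is given by Theorem \ref{waves} below.
\end{theo}

The constant $c_\gamma$ comes from the following system, in which $c\ge0$ and $\ell\in[-\infty,\infty)$:
\begin{equation}\label{W}
\left\{
\begin{aligned}
&\phi''-c\phi'+f_1(\phi,\psi)=0\ \text{ for }s>\ell,\qquad \phi=0\ \text{ for }s\le\ell,\\
&d\psi''-c\psi'+f_2(\phi,\psi)=0\ \text{ for }s\in\R,\\
&(\phi,\psi)(-\infty)=(0,1),\qquad(\phi,\psi)(\infty)=(u^*,v^*).
\end{aligned}\right.
\end{equation}
A {\bf wave} with speed $c$ and edge $\ell$ is a continuous classical solution $W=(\phi,\psi)$ of \eqref{W} with $\phi$ nondecreasing and $\psi$ nonincreasing. It is a {\bf semi-wave} if $\ell$ is finite, and a {\bf traveling wave} if $\ell=-\infty$. The next theorem contains \cite[Proposition 1.4 and Theorem 1.5]{WND}.

\begin{theo}\label{waves}
There is $c_*\in[2\sqrt{1-k},2\sqrt{u^*}]$ such that a traveling wave with speed $c$ exists if and only if $c\ge c_*$, and a semi-wave with speed $c$ exists if and only if $c\in[0,c_*)$. For $c\in[0,c_*)$ the semi-wave $W_c=(\phi_c,\psi_c)$ with edge $0$ is unique, $\phi_c'>0$ in $[0,\infty)$, and $\psi_c'<0$ in $\R$. Moreover:
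\begin{itemize}
\item[(i)] $W_c\to(0,1)$ in $C^2_{loc}([0,\infty))\times C^2_{loc}(\R)$ as $c\nearrow c_*$;
\item[(ii)] for each $\gamma>0$, exactly one $c=c_\gamma\in(0,c_*)$ satisfies $\gamma\phi_c'(0)=c$;
\item[(iii)] $c_\gamma$ is strictly increasing in $\gamma$, and $c_\gamma\to c_*$ as $\gamma\to\infty$.
\end{itemize}
\end{theo}

We prove both theorems in full. Apart from standard facts on differential equations, we quote only the well-posedness of \eqref{FB}. The proof departs from \cite{WND} in three places.

\smallskip
(a) {\it Comparison of waves.} In \cite{WND}, uniqueness and nonexistence are separate sliding arguments, both resting on expansions along the stable manifold of a four-dimensional system. We look instead at the largest ratios of the components of two waves. They control each other with a factor close to $hk<1$, so an order between the first components on one fixed compact interval already orders the waves everywhere. The resulting Lemma \ref{order} gives uniqueness, nonexistence and monotonicity in $c$ at once, without any asymptotic expansion.

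(b) {\it Existence.} In \cite{WND}, semi-waves are obtained from a max-min speed, Schauder's theorem, and lower solutions cut out of the critical traveling wave of Li, Weinberger and Lewis \cite{LWL}. We replace the value $0$ at the edge by $\delta>0$, so that constants serve as upper and lower solutions, and let $\delta\to0$. The existence of traveling waves comes out as a by-product.

(c) {\it The speed.} In \cite{WND}, the barriers are semi-waves of two perturbed systems, whose speeds must be shown to tend to $c_\gamma$. We multiply the two components of $W_{c_\gamma}$ by suitable factors, and one computation gives both barriers. Since $u^*+v^*>1$, the upper barrier can be started without first studying the convergence of the solution, either behind or ahead of the front.

\smallskip
Several of these ideas have a history. The perturbation in (b), with its alternative between semi-waves and traveling waves, is due to Du, Li and Zhou \cite{DLZ} for a nonlocal scalar equation. Du and Ni \cite{DN} extended it to nonlocal cooperative systems, and theirs is the closest work in method. They assume a sublinear reaction term with irreducible linearization at the unstable state; both conditions fail for the cooperative form of our system. Monotone iteration for waves is classical (see \cite{WZ}), as is the use of extremal ratios for logistic equations, and the sliding method is that of Berestycki and Nirenberg \cite{BN}. Barriers made by perturbing and shifting a wave go back to Fife and McLeod \cite{FM}, and multiplicative versions for free boundaries appear in \cite{DMZ,DN}. The recent paper \cite{DLN} on a shifting climate takes the theorems of \cite{WND} as input. Our contribution is the ratio argument in (a), the particular barriers in (c), and the short proof that results.

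Section 2 contains the preliminary material. Theorem \ref{waves} is proved in Section 3 and Theorem \ref{speed} in Section 4, where we also show that $g(t)-c_\gamma t$ is bounded. Section 5 gives the proof of Proposition \ref{trunc}, the existence result for $\delta>0$.

\section{Preliminary results}

We use the competitive order: $(u_1,v_1)\preceq(u_2,v_2)$ means $u_1\le u_2$ and $v_1\ge v_2$.

By \cite[Theorems 2.1, 2.4 and 2.5]{DL14}, problem \eqref{FB} has a unique classical solution for all $t>0$. Its components $u,v$ are bounded and nonnegative, and $g$ is $C^1$ and increasing. Comparison with the logistic ODE, and with $w'=-Cw$ for large $C$, gives
\begin{equation}\label{apriori}
\limsup_{t\to\infty}\,\sup_{x\ge0}\,\max\{u(x,t),v(x,t)\}\le1,\qquad \inf_{x\ge0}v(x,t)>0\ \text{ for each }t\ge0.
\end{equation}

\begin{definition}
Let $\xi>0$ be $C^1$ on $[T,\infty)$, and let $U,V\ge0$ be bounded and continuous, with $U=0$ for $x\ge\xi(t)$. We call $(U,V,\xi)$ an {\bf upper solution} if, in the classical sense for $t>T$,
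\[
U_t-U_{xx}\ge f_1(U,V)\ \ (0<x<\xi),\quad V_t-dV_{xx}\le f_2(U,V)\ \ (x>0),\quad \xi'\ge-\gamma U_x(\xi,t).
\]
For a {\bf lower solution} the three inequalities are reversed. Either is called {\bf strict} if the inequality for $\xi'$ is strict.
\end{definition}

The next lemma is a variant of \cite[Lemma 2.6]{DL14}. We include the argument because we need two kinds of conditions at $x=0$.

\begin{lem}\label{comp}
Let $(u_1,v_1,g_1)$ be a lower solution and $(u_2,v_2,g_2)$ an upper solution for $t\geq T$, one of them strict. Put $P=u_2-u_1$ and $Q=v_1-v_2$. Suppose that $g_1<g_2$ and $P,Q\ge0$ at $t=T$, and that on $x=0$ either $P,Q\ge0$ for all $t>T$, or $P_x,Q_x\le0$ for all $t>T$. Then $g_1<g_2$ and $P,Q\ge0$ for all $t\ge T$.
\end{lem}

\begin{proof}
Suppose $g_1\le g_2$ on $[T,t_1]$. On this time interval $P\ge0$ for $x\ge g_1(t)$, and
\begin{equation}\label{lin}
\begin{aligned}
P_t-P_{xx}&\ge(1-u_1-u_2-kv_2)P+ku_1Q&&(0<x<g_1(t)),\\
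Q_t-dQ_{xx}&\ge r(1-v_1-v_2-hu_1)Q+rhv_2P&&(x>0).
\end{aligned}
\end{equation}
The coefficients are bounded and the off-diagonal ones are nonnegative. Let $\rho=\eta e^{Mt}(1+(x-1)^2)$ with $\eta>0$. For $M$ large, independent of $\eta$, the pair $(P+\rho,Q+\rho)$ satisfies \eqref{lin} strictly. Both components are positive at $t=T$ and for large $x$. A first zero of either cannot lie on $x=0$, since $\rho>0>\rho_x$ there, and elsewhere it contradicts the strict inequalities. Letting $\eta\to0$ gives $P,Q\ge0$ up to time $t_1$.

If $t_1$ were the first time with $g_1=g_2$, then $P_x\le0$ at $(g_1(t_1),t_1)$, the derivative being taken from the left. The free boundary inequalities would give $g_2'(t_1)>g_1'(t_1)$, which is impossible.
\end{proof}

We shall often use an elementary estimate. Let $D>0$, and suppose that $|y|$, $|Dy''-cy'|$ and $c$ are at most $M$ on a line or half-line. Every unit subinterval contains a point where $|y'|\le2M$, so Gronwall's inequality gives
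\begin{equation}\label{est}
|y'|+|y''|\le C(D,M).
\end{equation}
Thus bounded families of solutions of the differential equations in \eqref{W}, with bounded speeds, are uniformly Lipschitz and, by the equations, precompact in $C^2_{loc}$ up to the edge. Applying this to translates, we see that the limits at infinity of a bounded monotone solution are zeros of $(f_1,f_2)$. In the rectangle
\[
\mathcal R:=[0,u^*]\times[v^*,1],
\]
where every wave takes its values, the only zeros are $(0,1)$ and $(u^*,v^*)$.

The following result is proved in Section 5.

\begin{prop}\label{trunc}
For $c\ge0$ and $0<\delta<1-k$ there is a continuous pair $(\phi,\psi):\R\to\mathcal R$, with $\phi$ nondecreasing and $\psi$ nonincreasing, which solves the differential equations in \eqref{W} with $\ell=0$ and satisfies $\phi=\delta$ on $(-\infty,0]$ and $\phi(\infty)=u^*$.
\end{prop}

We call such a pair, or any translate of it, a {\bf $\delta$-wave}; the edge is translated with it.

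\section{Semi-wave solutions}

We first note that every wave satisfies
\begin{equation}\label{strict}
\phi'>0\ \text{ in }(\ell,\infty),\qquad \psi'<0\ \text{ in }\R,\qquad \phi'(\ell+)>0\ \text{ if }\ell>-\infty.
\end{equation}
Indeed, differentiating \eqref{W} shows that $\phi'$ and $-\psi'$ are nonnegative, nontrivial $W^{2,\infty}_{loc}$ supersolutions of linear scalar equations on $(\ell,\infty)$ and $\R$ respectively. So the strong maximum principle applies. The last inequality holds because $\phi\not\equiv0$ solves a linear homogeneous equation with $\phi(\ell)=0$.

\begin{lem}\label{order}
Let $W_i=(\phi_i,\psi_i)$, $i=1,2$, be waves with speeds $c_1\ge c_2$ and edges $\ell_1=0$, $\ell_2\in[-\infty,0]$. Then $W_1\preceq W_2$. If $\ell_2=0$ and $c_1>c_2$, then also $\phi_1'(0)<\phi_2'(0)$.
\end{lem}

\begin{proof}
Write $L_1y=y''-c_1y'$ and $L_2y=dy''-c_1y'$. For $\tau>0$ let $W=(\phi,\psi):=W_2(\cdot+\tau)$. Then $\phi>0$ on $[0,\infty)$ and, since $c_1\ge c_2$,
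\begin{equation}\label{super}
L_1\phi\le-f_1(W)\ \text{ in }(0,\infty),\qquad L_2\psi\ge-f_2(W)\ \text{ in }\R.
\end{equation}
As $hk<1$, there is $R>0$ with $v^*\phi_2>hk\,u^*\psi_1$ on $[R,\infty)$. Hence, for every $\tau>0$,
\begin{equation}\label{R}
v^*\phi>hk\,u^*\psi_1\quad\text{on }[R,\infty).
\end{equation}

{\bf Step 1.} If $\phi_1\le\phi$ on $[0,R]$, then $W_1\preceq W$.

Set
\[
a:=\sup_{[0,\infty)}\frac{\phi_1}{\phi}-1,\qquad b:=\sup_{\R}\frac{\psi}{\psi_1}-1 .
\]
The first ratio tends to $1$ at $\infty$ and the second at $\pm\infty$. So $a,b\ge0$, and each supremum is attained if it exceeds $1$. Also $\phi_1-\phi\le a\phi$ and $\psi-\psi_1\le b\psi_1$ on all of $\R$.

If $b>0$, the nonnegative function $(1+b)\psi_1-\psi$ has a zero. At that point
\[
0\le L_2[(1+b)\psi_1-\psi]\le f_2(W)-(1+b)f_2(W_1)=r\psi\,[h(\phi_1-\phi)-b\psi_1].
\]
Since $\psi_1\ge v^*$ and $\phi_1-\phi\le au^*$, we obtain
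\begin{equation}\label{ba}
bv^*\le hau^*,
\end{equation}
and this is trivially true if $b=0$. If $a>0$, the nonnegative function $(1+a)\phi-\phi_1$ has a zero in $(R,\infty)$. At that point
\[
0\le L_1[(1+a)\phi-\phi_1]\le f_1(W_1)-(1+a)f_1(W)=\phi_1[k(\psi-\psi_1)-a\phi].
\]
By \eqref{ba}, $a\phi\le kb\psi_1\le a\,hk\,u^*\psi_1/v^*$ there, contrary to \eqref{R}. Hence $a=0$, and then $b=0$.

{\bf Step 2.} We let $\tau$ decrease to $0$.

Since $\phi_1(R)<u^*$, we have $\phi_1\le\phi$ on $[0,R]$ for large $\tau$. Let $\tau_0$ be the infimum of the $\tau>0$ with this property. By Step 1 and continuity, $W_1\preceq W$ for $\tau=\tau_0$. For this $\tau$, using \eqref{super} and $\psi\le\psi_1$, the function $z=\phi-\phi_1\ge0$ satisfies
\begin{equation}\label{z}
L_1z+(1-\phi-\phi_1-k\psi_1)z\le0\quad\text{in }(0,\infty).
\end{equation}
If $\tau_0>0$, then $z(0)>0$, so $z>0$ on $[0,R]$ by the strong maximum principle, and $\tau_0$ could be lowered. Therefore $\tau_0=0$ and $W_1\preceq W_2$.

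Finally, if $\ell_2=0$ and $c_1>c_2$, then $z(0)=0$ and \eqref{z} is strict by \eqref{strict}. Hopf's lemma gives $z'(0)>0$.
\end{proof}

\begin{lem}\label{compact}
Let $W_n=(\phi_n,\psi_n)$ be waves, or $\delta_n$-waves with $\delta_n\to0$, with speeds $c_n\to c$ and edges $\ell_n$. Suppose $\phi_n(0)=u^*/2$. Then, along a subsequence, $W_n$ converges locally uniformly to a wave with speed $c$ and edge $\ell=\lim\ell_n\in[-\infty,0)$.
\end{lem}

\begin{proof}
We have $\ell_n<0$ for large $n$. By \eqref{est}, along a subsequence $\ell_n\to\ell\in[-\infty,0]$ and $W_n\to(\phi,\psi)$ locally uniformly. The limit is monotone, takes values in $\mathcal R$, and satisfies the first two lines of \eqref{W}. Its limits at $\pm\infty$ are zeros of $(f_1,f_2)$ in $\mathcal R$. Since $\phi(0)=u^*/2$, they must be $(0,1)$ at $-\infty$ and $(u^*,v^*)$ at $\infty$, and $\ell<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{waves}]
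{\bf Step 1.} Existence, nonexistence and uniqueness.

Let $\mathcal S$ and $\mathcal T$ be the sets of speeds $c\ge0$ of semi-waves and of traveling waves. Apply Lemma \ref{compact} to suitable translates of the $\delta$-waves of Proposition \ref{trunc}, with $c$ fixed and $\delta\to0$. This gives $\mathcal S\cup\mathcal T=[0,\infty)$. The same lemma shows that $\mathcal T$ is closed.

Every element of $\mathcal S$ is smaller than every element of $\mathcal T$. Otherwise, by Lemma \ref{order}, some semi-wave would lie below all translates of a traveling wave, and its first component would vanish identically.

For any wave, the function $y=e^{-cs/2}\phi>0$ satisfies
\[
y''=\Big(\frac{c^2}{4}-1+\phi+k\psi\Big)y\quad\text{in }(\ell,\infty).
\]
If $c\ge2\sqrt{u^*}$, the coefficient is nonnegative, because $1-kv^*=u^*$. Then $y$ is convex and tends to $0$ at $\infty$, so it cannot vanish at a finite edge. Thus $c\in\mathcal T$. If $0\le c<2\sqrt{1-k}$ and $\ell=-\infty$, the coefficient has a negative limit at $-\infty$, and Sturm's theorem forces $y$ to have zeros. Thus $c\notin\mathcal T$. (No traveling wave has $c<0$ either, as the bounded increasing function $\phi$ would be strictly concave near $-\infty$.)

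It follows that $\mathcal T=[c_*,\infty)$ and $\mathcal S=[0,c_*)$, with $2\sqrt{1-k}\le c_*\le2\sqrt{u^*}$. Lemma \ref{order} shows that $W_c$ is unique and that $\phi_c'(0)$ is strictly decreasing in $c$. The strict monotonicity of $W_c$ is \eqref{strict}.

{\bf Step 2.} Proof of (i)--(iii).

Let $c_n\in[0,c_*)$ tend to $c\in[0,c_*]$, and define $s_n$ by $\phi_{c_n}(s_n)=u^*/2$. Along a subsequence, $W_{c_n}(\cdot+s_n)$ converges to a wave $W$ with speed $c$ and edge $\ell=-\lim s_n$. If $c<c_*$, then $\ell$ is finite and $W_{c_n}\to W(\cdot+\ell)=W_c$. If $c=c_*$, then $s_n\to\infty$. In this case, for any $N$ and all $s\le s_n-N$,
\[
(0,1)\preceq W_{c_n}(s)\preceq W_{c_n}(s_n-N)\to W(-N),
\]
and letting $N\to\infty$ shows that $W_{c_n}\to(0,1)$ locally uniformly. In both cases the limit does not depend on the subsequence, and by \eqref{est} the convergence holds in $C^2_{loc}([0,\infty))\times C^2_{loc}(\R)$.

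This proves (i). It also shows that $c\mapsto c/\phi_c'(0)$ is a continuous, strictly increasing map of $[0,c_*)$ onto $[0,\infty)$. Its inverse is $\gamma\mapsto c_\gamma$, which gives (ii) and (iii).
\end{proof}

\section{Asymptotic spreading speed}

In this section $c=c_\gamma$, $(\phi,\psi)=W_c$, and $(u,v,g)$ is the solution of \eqref{FB}. Put
\[
p:=\phi/u^*\in[0,1),\qquad q:=\psi/v^*\in(1,1/v^*),\qquad \sigma:=\min\{(1-k)/2,\ r(1-h)\}.
\]
At $\infty$ we have $p-kq\to1-k>\sigma$, while $p'$ has a positive minimum on each compact subset of $[0,\infty)$. So we can fix $K>c/u^*$ so large that the first of the inequalities
\begin{equation}\label{K}
K\frac{p'}{p}+p-kq\ge\sigma\ \text{ in }(0,\infty),\qquad -K\frac{q'}{q}+r(q-hp)\ge\sigma\ \text{ in }\R
\end{equation}
holds. The second holds because $q'<0$ and $p<1<q$.

\begin{lem}\label{barrier}
Let $\epsilon\in C^1([T,\infty))$ take values in $(0,v^*)$ or in $(-u^*,0)$, with
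\begin{equation}\label{eps}
|\epsilon'|\le\sigma|\epsilon|\min\{u^*+\epsilon,\ v^*-\epsilon\}.
\end{equation}
Let $\xi(t)>0$ satisfy $\xi'=c+K\epsilon$, and define
\[
U(x,t)=(u^*+\epsilon(t))\,p(\xi(t)-x),\qquad V(x,t)=(v^*-\epsilon(t))\,q(\xi(t)-x).
\]
Then $(U,V,\xi)$ is a strict upper solution if $\epsilon>0$, and a strict lower solution if $\epsilon<0$.
\end{lem}

\begin{proof}
With the profiles evaluated at $\xi-x$, we have $U-\phi=\epsilon p$ and $V-\psi=-\epsilon q$. Hence \eqref{W} and $\gamma\phi'(0)=c$ give
\begin{align*}
U_t-U_{xx}-f_1(U,V)&=U\Big[\frac{\epsilon'}{u^*+\epsilon}+\epsilon\Big(K\frac{p'}{p}+p-kq\Big)\Big]&&(0<x<\xi),\\
V_t-dV_{xx}-f_2(U,V)&=-V\Big[\frac{\epsilon'}{v^*-\epsilon}+\epsilon\Big(-K\frac{q'}{q}+r(q-hp)\Big)\Big]&&(x>0),\\
\xi'+\gamma U_x(\xi,t)&=\epsilon\,(K-c/u^*).
\end{align*}
By \eqref{K} and \eqref{eps}, each square bracket is zero or has the sign of $\epsilon$.
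\end{proof}

\begin{lem}\label{upper}
There is $C>0$ such that $g(t)\le ct+C$ for all $t\geq 0$.
\end{lem}

\begin{proof}
We have
\[
u^*+v^*=1+\frac{(1-h)(1-k)}{1-hk}>1 .
\]
So by \eqref{apriori} we can choose $T>0$, and then $\epsilon_0\in(0,v^*)$ close to $v^*$, such that
\[
\sup u(\cdot,T)<u^*+\epsilon_0,\qquad \inf v(\cdot,T)>1-\epsilon_0/v^*.
\]
Let $\epsilon$ solve $\epsilon'=-\sigma u^*\epsilon(v^*-\epsilon)$ with $\epsilon(T)=\epsilon_0$. Then $\epsilon>0$ decays exponentially, and \eqref{eps} holds since $u^*,v^*<1$. Take $\xi(T)>g(T)$ so large that $U(\cdot,T)\ge u(\cdot,T)$. We also have $V(\cdot,T)\le1-\epsilon_0/v^*<v(\cdot,T)$, and $U_x<0<V_x$ on $x=0$. Lemmas \ref{barrier} and \ref{comp} now give
\[
g(t)<\xi(t)\le\xi(T)+c(t-T)+K\int_T^\infty\epsilon(s)\,ds\qquad(t\ge T).\qedhere
\]
\end{proof}

\begin{lem}\label{lower}
If $u$ spreads, then $\liminf_{t\to\infty}g(t)/t\ge c$.
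\end{lem}

\begin{proof}
Fix $\eta\in(0,u^*)$ with $K\eta<c$. In Lemma \ref{barrier} take $\epsilon\equiv-\eta$ and $\xi(t)=1+(c-K\eta)(t-T)$, with $T$ to be chosen. Then $U\le u^*-\eta$ and $V\ge v^*+\eta$ everywhere. Since $v^*<1$ and $\psi(-\infty)=1$, there is $L\ge1$, independent of $T$, such that
\[
V(x,T)=(1+\eta/v^*)\,\psi(1-x)\ge1+\eta\quad\text{for }x\ge L .
\]
By \eqref{apriori} and spreading, for all large $T$ we have $g(T)>1$, $v(\cdot,T)\le1+\eta$, and
\[
(u^*-\eta,v^*+\eta)\preceq(u,v)\quad\text{on }[0,L]\times[T,\infty).
\]
Hence $(U,V)\preceq(u,v)$ at $t=T$ and on $x=0$. By Lemma \ref{comp}, $(U,V)\preceq(u,v)$ and $g(t)>\xi(t)$ for all $t\ge T$. So $\liminf_{t\to\infty} g(t)/t\ge c-K\eta$, and we let $\eta\to0$.
\end{proof}

Lemmas \ref{upper} and \ref{lower} prove Theorem \ref{speed}. The same barriers yield the following refinement, which is not in \cite{WND} and is not needed above. Estimates of this form for other models can be found in \cite{DMZ,DN}.

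\begin{prop}
If $u$ spreads, then $g(t)-c_\gamma t$ is bounded.
\end{prop}

\begin{proof}
Only the lower bound remains. Fix $\eta\in(0,u^*)$ with $K\eta<c/2$. The proof of Lemma \ref{lower}, run with $\eta/2$, shows that $(u^*-\eta,v^*+\eta)\preceq(u,v)$ for $0\le x\le ct/2$ and all large $t$. Choose $\mu>0$ and then $\nu>0$ so small that
\[
\nu+\mu^2\le(1-k)(u^*-\eta),\quad \nu+d\mu^2\le r(1-h)v^*,\quad \nu\le\min\{c\mu/2,\ \sigma(u^*-\eta),\ \sigma v^*\}.
\]
Let $z=\eta e^{-\nu(t-T)}\cosh\mu x$ and $\Omega=\{x\ge0,\ t\ge T,\ z\le\eta\}$. For large $T$, the set $\Omega$ lies in $\{x\le ct/2\}$. In $\Omega$ the pair $(u^*-z,v^*+z)$ satisfies the differential inequalities of a lower solution, since
\[
(\nu+\mu^2)z\le(1-k)(u^*-z)z,\qquad(\nu+d\mu^2)z\le r(1-h)(v^*+z)z .
\]
It lies below $(u,v)$ where $z=\eta$, and $z_x=0$ on $x=0$. The first part of the proof of Lemma \ref{comp}, applied in $\Omega$, gives $(u^*-z,v^*+z)\preceq(u,v)$ in $\Omega$, and in particular on $x=0$.

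Now take $\epsilon(t)=-z(0,t)$, which satisfies \eqref{eps}, and $\xi(T)=1$. We have just shown that $(U,V)\preceq(u,v)$ on $x=0$. At $t=T$ this holds as in Lemma \ref{lower}, provided $T$ is large. Therefore $g(t)>\xi(t)\ge c(t-T)-K\eta/\nu$ for $t\ge T$.
\end{proof}

\section{Proof of Proposition \ref{trunc}}

Let $\beta=2(1+r)$ and
\[
H_1(u,v):=\beta u+f_1(u,v),\qquad H_2(u,v):=\beta v+f_2(u,v).
\]
Then $H=(H_1,H_2)$ preserves the order $\preceq$ on $\mathcal R$. Let $X$ be the set of continuous maps $W:\R\to[\delta,u^*]\times[v^*,1]$ that are nondecreasing for $\preceq$. For $W\in X$, let $\Gamma W=(\phi,\psi)$ be the unique bounded continuous solution of the linear problems
\[
\begin{aligned}
-\phi''+c\phi'+\beta\phi&=H_1(W)\ \text{ for }s>0,\qquad\phi=\delta\ \text{ for }s\le0,\\
-d\psi''+c\psi'+\beta\psi&=H_2(W)\ \text{ for }s\in\R .
\end{aligned}
\]
Since $\beta>0$, both problems obey the maximum principle for bounded functions, so $\Gamma$ preserves $\preceq$. As $\delta<1-k$,
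\[
\beta(\delta,1)\preceq H(\delta,1)\preceq H(W)\preceq H(u^*,v^*)=\beta(u^*,v^*),
\]
and comparison with constants shows that $\Gamma W$ takes values in $[\delta,u^*]\times[v^*,1]$. For $\tau>0$ we have $H(W)\preceq H(W(\cdot+\tau))$, and $\phi(s)=\delta\le\phi(s+\tau)$ for $s\le0$. The maximum principle then gives $\Gamma W\preceq(\Gamma W)(\cdot+\tau)$. Thus $\Gamma$ maps $X$ into $X$.

The constant $(u^*,v^*)$ is the largest element of $X$, so its iterates under $\Gamma$ form a nonincreasing sequence. By \eqref{est} they converge locally uniformly, and the limit $(\phi,\psi)\in X$ solves the required equations. Its limit at $\infty$ is a zero of $(f_1,f_2)$ in $\mathcal R$ with first component at least $\delta$, hence equals $(u^*,v^*)$. \qed

\end{document}
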